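\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\rmF}{\mathrm{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Minkowski valuations]{$SL(n)$ equivariant Minkowski valuations with values in irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52B45; Secondary 52A20}

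\begin{abstract}
For $n\geq3$ and every irreducible representation $W$ of $SL(n)$, we determine all continuous $SL(n)$ equivariant Minkowski valuations from the convex bodies in $\RR^n$ to the convex bodies in $W$. Neither homogeneity nor translation invariance is assumed. For $W=\RR^n$ we also obtain the classification on convex bodies containing the origin in their interiors. A question of Henkel and Wannerer about this smaller domain is answered in the negative.
\end{abstract}
\maketitle

\section{Introduction}

Difference bodies, moment bodies and projection bodies are among the basic constructions of affine convex geometry. All three are compatible with volume preserving linear maps, and all three are valuations with respect to Minkowski addition. Ludwig \cite{Lud05} discovered that these two properties come close to characterizing them. Her classification on convex bodies containing the origin was extended to arbitrary convex bodies by Wannerer \cite{Wan} and by Schuster and Wannerer \cite{SW}.

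These results assume homogeneity, and the bodies produced lie in $\RR^n$ or its dual. Henkel and Wannerer \cite{HW} proposed to allow any irreducible representation of $SL(n)$ as the target. They classified the translation invariant valuations of this kind and constructed many which are not translation invariant. In this article we obtain the full classification on the space of all convex bodies. For the target $\RR^n$, we also remove the homogeneity assumption on the space of bodies with the origin in their interiors.

For a finite-dimensional real vector space $W$, let $\calK(W)$ be the space of nonempty compact convex subsets of $W$ with the Hausdorff topology, and put $\calK^n=\calK(\RR^n)$. The support function of $L\in\calK(W)$ is $h(L,\xi)=\max\{\langle\xi,w\rangle: w\in L\}$, $\xi\in W^*$. We write $\calK^n_{(0)}$ and $\calP^n_{(0)}$ for the convex bodies and the polytopes in $\RR^n$ which contain the origin in their interiors, $K^*$ for the polar body, and $K_o=\conv(\{0\}\cup K)$. Representations are real and finite-dimensional. Unless stated otherwise, $n\geq3$.

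\begin{definition}
Let $W$ be a representation of $SL(n)$ and let $\calS$ be one of $\calK^n$, $\calK^n_{(0)}$, $\calP^n_{(0)}$. We call $\Phi:\calS\to\calK(W)$ a \emph{Minkowski valuation} if
$$\Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L$$
for all $K,L\in\calS$ with convex union. It is $SL(n)$ \emph{equivariant} if $\Phi(\phi K)=\phi\,\Phi K$ for all $\phi\in SL(n)$, and \emph{homogeneous} if for some $r$ we have $\Phi(tK)=t^r\Phi K$ for all $t>0$.
\end{definition}

Let $I\subset\RR$ be a compact interval, possibly a point, and let $p\geq1$. Define convex bodies in $\Sym^p\RR^n$ by
$$h(\rmM^p_IK,\xi)=\int_Kh(I,\langle\xi,x^p\rangle)\,dx,\qquad
h(\rmM^p_{I,*}K,\xi)=\int_{K_o\setminus K}h(I,\langle\xi,x^p\rangle)\,dx.$$
Thus $\rmM^1_{[b-c,b+c]}K=b\,m(K)+c\,\rmM K$, where $m(K)$ is the moment vector and $\rmM K$ is the moment body of $K$. Our starting point is the main result of \cite{Wan}, in the form in which it is proved there.

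\begin{theorem}[Wannerer]\label{thm:wan}
The continuous, homogeneous, $SL(n)$ equivariant Minkowski valuations $\calK^n\to\calK^n$ are the maps
$$K\mapsto a_1K+a_2(-K)+a_3K_o+a_4(-K_o),\qquad a_1,\dots,a_4\geq0,$$
and the maps $K\mapsto\rmM^1_IK+\rmM^1_{J,*}K$ with compact intervals $I,J$.
\end{theorem}

On bodies containing the origin, Haberl \cite{Hab} removed homogeneity from Ludwig's theorem, and Li and Leng \cite{LL} treated polytopes without any continuity assumption. On $\calK^n$, homogeneity can be removed for the targets $\RR^n$ and $(\RR^n)^*$ by means of Li's classifications of function valued valuations \cite{Li20,Li21}. For tensor valuations on polytopes, which correspond to Minkowski valuations whose values are points, see \cite{ZM,ZC,Ten}.

We need one more family. For $p\geq0$, let $\calX_p$ be the space of divergence free vector fields on $\RR^n$ whose components are homogeneous polynomials of degree $p$. It is an irreducible representation of $SL(n)$. Define $\rmF^pK\in\calK(\calX_p^*)$ by
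$$h(\rmF^pK,X)=\frac12\int_{\partial K}|\langle X(x),\nu_K(x)\rangle|\,d\mathcal H^{n-1}(x),\qquad X\in\calX_p,$$
where $\nu_K$ is the outer unit normal. If $\dim K=n-1$, both sides of $K$ are counted. This is an integral against a support measure, so $\rmF^p$ is a continuous valuation \cite[Section 4.2]{Sch}, and a change of variables shows that it is equivariant. The body $\rmF^0K$ is the projection body $\Pi K$. In general, $\rmF^p$ is a component of the operator $\Phi^{p,1}$ introduced in \cite{HW}. Our main result says that there are no further examples.

\begin{theorem}\label{thm:A}
Let $W$ be a non-trivial irreducible representation of $SL(n)$. A map $\Phi:\calK^n\to\calK(W)$ is a continuous $SL(n)$ equivariant Minkowski valuation if and only if it is identically $\{0\}$ or, up to an isomorphism of representations, one of the following holds.
\begin{itemize}
\item[(i)] $W=\RR^n$ and, with $a_1,\dots,a_4\geq0$ and compact intervals $I,J$,
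$$\Phi K=a_1K+a_2(-K)+a_3K_o+a_4(-K_o)+\rmM^1_IK+\rmM^1_{J,*}K.$$
\item[(ii)] $W=\Sym^p\RR^n$ with $p\geq2$, and $\Phi K=\rmM^p_IK+\rmM^p_{J,*}K$ with compact intervals $I,J$.
\item[(iii)] $W=\calX_p^*$ with $p\geq0$, and $\Phi K=a_1\rmF^pK+a_2\rmF^pK_o$ with $a_1,a_2\geq0$.
\end{itemize}
\end{theorem}

The trivial representation is covered by the classification of real valued valuations in \cite{LR}. Applied to $K\mapsto\Phi K_o$, Theorem \ref{thm:A} also classifies the valuations which are defined only on bodies containing the origin.

On $\calK^n_{(0)}$, polarity produces the additional example $K\mapsto\Pi K^*$. Ludwig \cite{Lud10} classified the continuous equivariant Minkowski valuations $\calK^n_{(0)}\to\calK^n$ under the assumption of homogeneity. Haberl and Parapatits \cite{HP14,HP16,HP17} removed this assumption for scalar, vector and symmetric tensor valuations. We remove it for Minkowski valuations, and on polytopes we require only Borel measurability.

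\begin{theorem}\label{thm:B}
A map $\Phi:\calP^n_{(0)}\to\calK^n$ is a measurable $SL(n)$ equivariant Minkowski valuation if and only if there are $a_1,a_2,a_3\geq0$ and a compact interval $I$ such that
$$\Phi K=a_1K+a_2(-K)+a_3\Pi K^*+\rmM^1_IK$$
for every $K$. The same formula describes the continuous $SL(n)$ equivariant Minkowski valuations $\calK^n_{(0)}\to\calK^n$.
\end{theorem}

Replacing $K$ by $K^*$ gives the contravariant version. The assumption $n\geq3$ is needed in both theorems: in the plane there are infinitely many linearly independent examples (Section \ref{sec:ex}).

Henkel and Wannerer \cite[Theorem 1.5]{HW} constructed nonzero continuous equivariant Minkowski valuations $\calK^n_{(0)}\to\calK(W)$ whenever $W$ has highest weight $(p+q)\varepsilon_1+q(\varepsilon_2+\dots+\varepsilon_{n-1})$. They asked whether this condition on $W$ is necessary. It is not.

\begin{theorem}\label{thm:C}
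Let $2\leq j\leq n-2$ and let $W$ be irreducible with highest weight $2(\varepsilon_1+\dots+\varepsilon_j)$. There is a continuous $SL(n)$ equivariant Minkowski valuation $\calK^n_{(0)}\to\calK(W)$ which is not identically $\{0\}$.
\end{theorem}

The values of these examples are points. We do not know whether there are examples for such $W$ whose values are not points, and the classification on $\calK^n_{(0)}$ for general $W$ remains open.

\section{Auxiliary results}

In this section we reduce Theorem \ref{thm:A} to representations whose Young diagram is a hook. The operators in the theorem have the stated properties, so only the converse needs proof. Until the end of Section \ref{sec:top}, $\Phi:\calK^n\to\calK(W)$ is a continuous $SL(n)$ equivariant Minkowski valuation and $W$ is non-trivial and irreducible. We say that a valuation \emph{vanishes on hyperplanes} if it vanishes on all bodies contained in hyperplanes through the origin.

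We use the following facts from representation theory, see \cite{FH,GW}. We can write $W=S_\lambda\RR^n$, where $S_\lambda$ is the Schur functor of a partition $\lambda_1\geq\dots\geq\lambda_n=0$. Then all linear maps of $\RR^n$ act on $W$. Let $\ell$ be the number of nonzero parts of $\lambda$, so that $1\leq\ell\leq n-1$. For a subspace $E$, the space $S_\lambda E\subset W$ is zero if and only if $\dim E<\ell$. If $E$ is a hyperplane, then $S_\lambda E$ is the space of vectors fixed by all shears which fix $E$ pointwise. By the branching rule, $S_\lambda\RR^j$ is, under $GL(j-1)$, the multiplicity free sum of the $S_{\lambda'}\RR^{j-1}$ with $\lambda_1\geq\lambda_1'\geq\lambda_2\geq\dots\geq\lambda'_{j-1}\geq\lambda_j$.

Since bounded polynomials are constant, a compact set which is invariant under a unipotent one-parameter group is fixed pointwise by it. The same then holds for compact sets invariant under $SL(k)$.

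Let $F(L,\xi)$ be the face of $L$ with outer normal $\xi$. It is Minkowski additive in $L$, and $h(F(L,\xi),\cdot)$ is the one-sided directional derivative of $h(L,\cdot)$ at $\xi$. Suppose that $h(L,\cdot)$ agrees with a linear functional on an open subset $C$ of a subspace $Y\subset W^*$. Then
\begin{equation}\label{eq:face}
F(L,\xi)\ \text{ is the same for all }\ \xi\in C,
\end{equation}
because it consists of the points of $L$ whose restriction to $Y$ is that functional.

For $s>0$ put $\Phi^sK=\phi^{-1}\Phi(\phi K)$, where $\det\phi=s$. This does not depend on the choice of $\phi$. Part (ii) of the next lemma extends the flattening argument of \cite[Section 3]{Wan}.

\begin{lemma}\label{lem:flat}
\begin{itemize}
\item[(i)] $\Phi K\subset S_\lambda(\spn K)$. If $\spn K\neq\RR^n$, then $\Phi(\phi K)=\phi\Phi K$ for all $\phi\in GL(n)$.
\item[(ii)] If $\pi$ is a linear projection onto a hyperplane and $\xi\circ\pi=\xi$, then $h(\Phi^sK,\xi)\to h(\Phi(\pi K),\xi)$ as $s\to0$. The bodies $\Phi^sK$ are uniformly bounded for $0<s\leq1$ and $K$ in a bounded set.
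\item[(iii)] If $\Phi$ vanishes on all bodies in an $\ell$-dimensional subspace, then it vanishes on hyperplanes.
\end{itemize}
\end{lemma}
\begin{proof}
If $K$ lies in a hyperplane $E$, then $\Phi K$ is invariant under the shears fixing $E$, so $\Phi K\subset S_\lambda E$. Intersecting over all such $E$ gives the inclusion in (i). The second claim follows because $\phi$ agrees on $\spn K$ with an element of $SL(n)$.

For (ii), let $\phi_s=\pi+s(1-\pi)$. Then $\xi\circ\phi_s=\xi$, so $h(\Phi^sK,\xi)=h(\Phi(\phi_sK),\xi)$. This has the stated limit and is uniformly bounded. The functionals $\xi$ admitting such a $\pi$ form a symmetric $SL(n)$ invariant set, which is nonzero since $\lambda_n=0$. Hence they span $W^*$, and the boundedness follows.

For (iii), let $\ell<\dim E<n$ and suppose that $\Phi$ vanishes on the proper subspaces of $E$. By (i), the restriction of $\Phi$ to $\calK(E)$ is $GL(E)$ equivariant. So (ii), applied in $E$, gives $h(\Phi K,\xi)=0$ for $K\subset E$ and all $\xi$ in a symmetric spanning subset of $(S_\lambda E)^*$. Now use induction on $\dim E$.
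\end{proof}

Put $k=n-1$ and identify $z\in\RR^k$ with $(z,1)\in\RR^n$. An affine map of $\RR^k$ extends to a linear map of $\RR^n$ with the same determinant, and so acts on $W$. Let $SA(k)$ be the group of affine maps of determinant one and let $\tau_z$ be the translation by $z$, which acts unipotently. For $Q\in\calK^k$ define
$$\Psi_1Q=\Phi Q,\qquad\Psi_2Q=\Phi Q_o,$$
where $Q_o$ is formed with the origin of $\RR^n$. These are continuous $SA(k)$ equivariant Minkowski valuations. We define $\Psi_i^s$ from $\Phi^s$ in the same way.

Let $\calV$ be the vector space spanned by all functions $(K,\xi)\mapsto h(\Phi K,\xi)$, with $\Phi$ as above. For $\mu\in\calV$ put $\mu_1(Q,\xi)=\mu(Q,\xi)$ and $\mu_2(Q,\xi)=\mu(Q_o,\xi)$.

\begin{lemma}\label{lem:unique}
Let $1\leq j\leq n$. If $\mu_1$ and $\mu_2$ vanish on the bodies in $\RR^{j-1}\subset\RR^k$, then $\mu$ vanishes on all bodies in $j$-dimensional subspaces of $\RR^n$.
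\end{lemma}
\begin{proof}
By the proof of \cite[Lemma 2]{Wan}, a real valued valuation on the polytopes in $\RR^j$ is zero if it vanishes on $\{0\}$, on the $j$-simplices with a vertex at the origin, and on the $(j-1)$-simplices spanning $\RR^j$. Combine this with equivariance and continuity.
\end{proof}

We shall use the translation invariant classification, see \cite[Theorems 1.1 and 1.2]{HW}.

\begin{theorem}[Ludwig; Henkel and Wannerer]\label{thm:HW}
Let $k\geq2$, let $U$ be an irreducible representation of $SL(k)$, and let $\Psi:\calK^k\to\calK(U)$ be a continuous, translation invariant, $SL(k)$ equivariant Minkowski valuation. If $U$ is trivial, then $\Psi Q=I_0+\vol_k(Q)I_1$ with intervals $I_0,I_1$. If $U=\RR^k$, then $\Psi Q=c(Q+(-Q))$, and if $U=(\RR^k)^*$, then $\Psi Q=c\,\Pi Q$, where $c\geq0$. For all other $U$, $\Psi Q=\{0\}$.
\end{theorem}

A valuation on $\calK^k$ is \emph{simple} if it vanishes on bodies of dimension less than $k$. Integrals of convex bodies are defined through support functions.

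\begin{lemma}\label{lem:simple}
Let $k\geq1$ and let $U$ be a representation of $SA(k)$ on which translations act unipotently. If $\Psi:\calK^k\to\calK(U)$ is a continuous, simple, $SA(k)$ equivariant Minkowski valuation, then there is a unique convex body $B$, consisting of $SL(k)$ invariant vectors, such that
$$\Psi Q=\int_Q\tau_zB\,dz\qquad\text{for all }Q\in\calK^k.$$
\end{lemma}
\begin{proof}
Let $C=[0,1]^k$ and $\delta=1/N$. The body $\Psi C$ is a sum of $N^k$ bodies $\tau_z\Psi(\delta C)$ with $z\in C$. Mean width is additive and the maps $\tau_z^{\pm1}$, $z\in C$, are uniformly bounded, so $\Psi(\delta C)$ has diameter $O(\delta^k)$. The same holds for $\Psi Q'$ if $Q'\subset\delta C$ is a polytope, since $\Psi Q'$ is a summand of $\Psi(\delta C)$. Choose a sequence $\delta\to0$ along which translates of $\delta^{-k}\Psi(\delta C)$ converge to a body $B\ni0$.

Dissect a polytope $Q$ by the grid of mesh $\delta$. Only $O(\delta^{1-k})$ cells meet $\partial Q$, so $\Psi Q$ is a translate of $\int_Q\tau_zB\,dz$. By continuity this holds for all $Q\in\calK^k$. Up to translation, $B$ is therefore the limit of $\Psi(\delta Q)/\vol_k(\delta Q)$ for every full-dimensional $Q$. Hence $B+(-B)$ is $SL(k)$ invariant, and $B\subset B+(-B)$ consists of invariant vectors.

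We now have $\Psi Q=\int_Q\tau_zB\,dz+v(Q)$, where $v:\calK^k\to U$ is a continuous, simple, equivariant valuation. Choose subrepresentations $U=U_0\supset U_1\supset\dots\supset U_r=\{0\}$ such that translations act trivially on each $U_j/U_{j+1}$. Suppose that $v$ has values in $U_j$. Its image in $U_j/U_{j+1}$ is translation invariant and simple, and so equals $\vol_k(Q)$ times an invariant vector. This follows from Theorem \ref{thm:HW} if $k\geq2$ and is obvious if $k=1$. Lift that vector to an $SL(k)$ invariant $w\in U_j$. Then $v(Q)-\int_Q\tau_zw\,dz$ has values in $U_{j+1}$. After $r$ steps we have absorbed $v$ into a translation of $B$. Uniqueness follows by shrinking $Q$ to a point.
\end{proof}

We return to $k=n-1$. By the branching rule, $W$ contains an $SL(k)$ invariant vector $w\neq0$ if and only if $\lambda=(p+q,q,\dots,q,0)$. In this case $w$ is unique up to a factor, and $\phi w=(\det\phi)^qw$ for $\phi\in GL(k)$.

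\begin{lemma}\label{lem:q}
Let $q\geq1$. Suppose that $\mu\in\calV$ vanishes on hyperplanes and that
$$\mu_i(Q,\xi)=\int_Qg_i(\langle\xi,\tau_zw\rangle)\,dz,\qquad i=1,2,$$
with $g_i:\RR\to\RR$ positively homogeneous of degree one. Then $\mu=0$.
\end{lemma}
\begin{proof}
Let $\phi_s=\diag(1,\dots,1,s)$ and $\psi_s=\diag(s^{1/k},\dots,s^{1/k},1)$. Since $\phi_s\psi_s^{-1}$ lies in $SL(n)$ and $\psi_sw=s^qw$, a change of variables gives
$$\mu(\phi_sQ,\xi)=\mu_1(\psi_sQ,\xi\circ\phi_s\psi_s^{-1})=s^{1-q}\int_Qg_1(\langle\xi,\phi_s\tau_zw\rangle)\,dz.$$
The left side tends to zero as $s\to0$. Hence $g_1(\langle\xi,\phi_0\tau_zw\rangle)=0$ for all $z$ and $\xi$. The span of the vectors $\tau_zw$ contains a nonzero vector fixed by all translations. This vector lies in $S_\lambda(e_n^\perp)$ and so is fixed by $\phi_0$. Thus $\phi_0\tau_zw\neq0$ for some $z$, and $g_1=0$. The same argument with $Q_o$ gives $g_2=0$. Apply Lemma \ref{lem:unique}.
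\end{proof}

\begin{proposition}\label{prop:moment}
If $\Phi$ vanishes on hyperplanes but not identically, then $W=\Sym^p\RR^n$ and $\Phi=\rmM^p_I+\rmM^p_{J,*}$ for some $p\geq1$ and intervals $I,J$.
\end{proposition}
\begin{proof}
Both $\Psi_i$ are simple, and by Lemma \ref{lem:unique} they are not both zero. Lemma \ref{lem:simple} gives $\Psi_iQ=\int_QI_i\,\tau_zw\,dz$ with intervals $I_i$, and Lemma \ref{lem:q} gives $q=0$. So $W=\Sym^p\RR^n$ and we may take $w=e_n^p$. Integration along rays shows that $\Psi_iQ=\rmM^p_{(n+p)I_i}Q_o$. By Lemma \ref{lem:unique} the claim holds with $I=(n+p)I_2$ and $J=(n+p)I_1$.
\end{proof}

Suppose that $\lambda$ is the hook $(a,1,\dots,1)$ with $\ell$ nonzero parts. Then $W^*$ is the space of differential $(\ell-1)$-forms $\alpha$ on $\RR^n$ whose coefficients are homogeneous polynomials of degree $a$ and whose contraction with the radial field $x$ is zero. Such a form is determined by its restriction to $\RR^k\times\{1\}$. We may thus regard $W^*$ as a space of polynomial forms on $\RR^k$, on which affine maps act by pull-back. It contains all constant $(\ell-1)$-forms. If $\ell=2$ it contains $z_1dz_2-z_2dz_1$, and if $\ell=1$ it consists of all polynomials of degree at most $a$.

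\begin{lemma}\label{lem:hook}
If $\Phi$ does not vanish on hyperplanes, then $\lambda$ is a hook. If $\ell\geq2$, there are $c_1,c_2\geq0$, not both zero, such that
\begin{equation}\label{eq:low}
h(\Psi_iQ,\alpha)=c_i\int_Q|\alpha|\qquad\text{whenever }\dim Q\leq\ell-1.
\end{equation}
If $\ell=1$, then $h(\Psi_i\{z\},f)=h(I_i,f(z))$ with intervals $I_1,I_2$, not both $\{0\}$.
\end{lemma}
\begin{proof}
Let $E\subset\RR^n$ be the span of $\RR^{\ell-1}\times\{1\}$. By Lemmas \ref{lem:flat} and \ref{lem:unique}, the restrictions of $\Psi_1,\Psi_2$ to $\RR^{\ell-1}$ have values in $\calK(S_\lambda E)$ and are not both zero. If $\ell=1$, then $S_\lambda E$ is a line and we are done.

If $\ell\geq2$, the restrictions are simple and $GL(\ell-1)$ equivariant by Lemma \ref{lem:flat}(i). The bodies $B_i$ of Lemma \ref{lem:simple} therefore satisfy $\phi B_i=|\det\phi|B_i$ for $\phi\in GL(\ell-1)$. The $SL(\ell-1)$ invariant vectors in $S_\lambda E$ form a sum of lines on which $GL(\ell-1)$ acts by distinct powers of the determinant. So the first power occurs, and each $B_i$ is a symmetric segment in the corresponding line. The branching rule with $\lambda'=(1,\dots,1)$ gives $\lambda_2=\dots=\lambda_\ell=1$. The line is spanned by the functional which evaluates $\alpha$ at $z=0$ on $(e_1,\dots,e_{\ell-1})$. This proves \eqref{eq:low} for $Q\subset\RR^{\ell-1}$, and equivariance gives the general case.
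\end{proof}

\section{Proof of Theorem \ref{thm:A} in the case $\ell\leq n-2$}

We first show that only the standard representation survives in this case. For $\ell\leq2$ the obstruction is the convexity of the values of $\Phi$.

\begin{proposition}\label{prop:none}
If $\ell\leq n-2$ and $\Phi$ does not vanish on hyperplanes, then $W=\RR^n$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:flat} we may restrict to a subspace and assume that $n=\ell+2$, that is, $k=\ell+1$. Let $\Psi$ be one of the $\Psi_i$ for which $c_i\neq0$ or $I_i\neq\{0\}$ in Lemma \ref{lem:hook}. If $\ell\geq2$, we normalize so that $c_i=1$.

\smallskip
\emph{The case $\ell\geq3$.} Restricting $h(\Psi Q,\cdot)$ to constant forms gives a nonzero translation invariant valuation with values in $\calK(\Lambda^{k-2}\RR^k)$. Since $k\geq4$, this contradicts Theorem \ref{thm:HW}.

\smallskip
\emph{The case $\ell=2$.} Use coordinates $(z_1,z_2,t)$ on $\RR^3$ and put $\omega=z_1dz_2-z_2dz_1$. By Theorem \ref{thm:HW}, $h(\Psi Q,\eta)$ is the width of $Q$ with respect to $\eta$, for every constant form $\eta$. Define a real valued valuation by
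$$O(Q)=\tfrac12\big(h(F(\Psi Q,dt),\omega)-h(F(\Psi Q,dt),-\omega)\big).$$
Suppose that a polytope $Q$ has a unique lowest vertex $p$ and a unique highest vertex $r$ with respect to $t$. The constant forms $\eta$ with the same unique extreme vertices form an open cone, on which $h(\Psi Q,\eta)=\eta(r-p)$. By \eqref{eq:face}, we may replace $dt$ in the definition of $O(Q)$ by any $\eta$ in this cone.

We write $\int_p^r$ for the integral of $\omega$ along the segment from $p$ to $r$, and $\oint_{pqr}$ for its integral around a triangle. By \eqref{eq:low}, $O([p,r])=\int_p^r$ if $t(p)<t(r)$. We claim that a triangle $T$ with vertices satisfying $t(p)<t(q)<t(r)$ has
\begin{equation}\label{eq:tri}
O(T)=\int_p^r+\frac12\oint_{pqr}.
\end{equation}
By Lemma \ref{lem:flat}(i), $h(\Psi T,\alpha)$ depends only on the pull-back of $\alpha$ to the standard triangle under the affine map sending $(0,e_1,e_2)$ to $(p,q,r)$. The pull-back of $\omega$ is a constant form with value $\int_p^r$ on $e_2$, plus $\oint_{pqr}$ times the form $y_1dy_2-y_2dy_1$. By the previous paragraph, $O(T)=\int_p^r+\gamma\oint_{pqr}$ with a constant $\gamma$ independent of $T$. Choose $T$ with $\oint_{pqr}\neq0$ such that the midpoint $s$ of $[p,r]$ is lower than $q$, and split $T$ along $[s,q]$. Since $\oint_{psq}=-\oint_{sqr}$, the valuation property gives
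$$O(T)=\int_p^q+\int_s^r-\int_s^q=\int_p^r+\frac12\oint_{pqr}.$$
Hence $\gamma=\frac12$, which proves \eqref{eq:tri}.

Fix a triangle $A$ in the $z$-plane with vertices $a_1,a_2,a_3$ and barycentric coordinates $b_1,b_2,b_3$. For affine functions $v\leq u$ on $A$, put
$$G(u,v)=O(\{(z,t):z\in A,\ v(z)\leq t\leq u(z)\}),$$
and let $u_{ij}=b_i-b_j$. With $\kappa=\oint_{a_1a_2a_3}\neq0$, formula \eqref{eq:tri} gives
\begin{equation}\label{eq:cyc}
\sum_{ij=12,23,31}G(u_{ij},u_{ij})=\frac\kappa2,\qquad
\sum_{ij=21,32,13}G(u_{ij},u_{ij})=-\frac\kappa2.
\end{equation}

On the other hand, $\Delta(u,v)=G(u,v)-G(v,v)$ satisfies $\Delta(u,v')=\Delta(u,v)+\Delta(v,v')$ for $v'\leq v\leq u$, by the valuation property. Any two affine functions on $A$ have a common minorant, so $\Delta(u,v)=U(u)-U(v)$ for some function $U$. Therefore $G(u,v)=U(u)+V(v)$ for some function $V$.

For an affine function $g$, the shear $(z,t)\mapsto(z,t+g(z))$ preserves $\omega$ and pulls $dt$ back to $dt+dg$. It follows that $G(u+g,v+g)=G(u,v)$ if $g$ is constant. It also follows if $u$ and $u+g$ have the same unique maximum point and $v$ and $v+g$ have the same unique minimum point. The choice $g=2$ shows that $U(u+2)-U(u)$ is independent of $u$. The choice $u=u_{13}+2$, $v=u_{21}$, $g=b_3-b_2$ then yields
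$$U(u_{12})+V(u_{31})=U(u_{13})+V(u_{21}).$$
Adding this identity and its two cyclic shifts, we find that the two sums in \eqref{eq:cyc} are equal. This is a contradiction.

\smallskip
\emph{The case $\ell=1$.} Here $W=\Sym^a\RR^3$, and we must exclude $a\geq2$. Use coordinates $(x,t)$ on $\RR^2$. Replacing $\Psi$ by $-\Psi$ if necessary, we have $h(\Psi\{z\},f)=\beta f(z)$ for $f(z)>0$, with $\beta>0$. We first show that for some constant $\gamma$,
\begin{equation}\label{eq:seg}
h(\Psi[p,q],f)=\beta\,\frac{f(p)+f(q)}2+\gamma\int_{[p,q]}|df|\qquad\text{if }f>0\text{ on }[p,q].
\end{equation}
By Lemma \ref{lem:flat}(i), the left side is a sublinear function $h_0$ of the pull-back of $f$ to $[-\frac12,\frac12]$. Shrinking the segment to a point gives $h_0(1)=\beta$. By convexity and reflection symmetry, $h_0(1+\epsilon x)=\beta+\gamma|\epsilon|+o(\epsilon)$ for some $\gamma$. Since $h_0$ is Lipschitz, a subsegment of length $\delta$ with midpoint $y$ has the value $\beta f(y)+\gamma\delta|f'(y)|+o(\delta)$, uniformly in $y$. Here $f'$ is the derivative along the segment. Divide $[p,q]$ into equal parts, use the valuation property, and let $\delta\to0$. This gives \eqref{eq:seg}.

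Let $R=[-1,1]^2$, $J_\pm=\{\pm1\}\times[-1,1]$, and $T_\pm=\conv(J_\pm\cup\{(\pm2,0)\})$. Let $H$ be the convex hexagon $T_-\cup R\cup T_+$. By Lemma \ref{lem:flat}(ii), there is a sequence $s\to0$ along which $\Psi^sQ$ converges to a body $\Psi^0Q$ for each of these six sets $Q$. We have $\Psi^0J_\pm=\Psi J_\pm$ and
\begin{equation}\label{eq:hex}
\Psi^0H+\Psi^0J_-+\Psi^0J_+=\Psi^0R+\Psi^0T_-+\Psi^0T_+.
\end{equation}
If $f$ is constant along the fibers of a projection $\pi$ onto a line, then $h(\Psi^0Q,f)=h(\Psi(\pi Q),f)$, again by Lemma \ref{lem:flat}(ii). For positive $f$ this value is given by \eqref{eq:seg}.

Let $D(Q)\geq0$ be the width of the face $F(\Psi^0Q,1+x^2)$ with respect to the functional $t\in W^*$. From \eqref{eq:seg} we get $D(J_\pm)=4\gamma$.

The function $h(\Psi^0T_+,\cdot)$ is linear on the open cone of quadratic polynomials in $x$ which are positive with positive derivative on $[1,2]$. By \eqref{eq:face}, we may compute $D(T_+)$ at $1+x$ instead of $1+x^2$. For small $\epsilon$,
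$$h(\Psi^0T_+,1+x+\epsilon t)=\tfrac12\beta(5-|\epsilon|)+\gamma(1+|\epsilon|).$$
Thus $D(T_+)=2\gamma-\beta$, and in the same way $D(T_-)=2\gamma-\beta$.

Finally, subadditivity and \eqref{eq:seg} give
$$h(\Psi^0R,1+x^2+\epsilon t)\leq h(\Psi^0R,\tfrac12+x^2)+h(\Psi^0R,\tfrac12+\epsilon t)=h(\Psi^0R,1+x^2)+2\gamma|\epsilon|,$$
so $D(R)\leq4\gamma$. Now \eqref{eq:hex} yields $D(H)\leq4\gamma+2(2\gamma-\beta)-8\gamma=-2\beta<0$, a contradiction.
\end{proof}

The next statement can also be deduced from \cite{Li21}. We give a short proof based on Theorem \ref{thm:wan}.

\begin{proposition}\label{prop:V}
If $W=\RR^n$, then $\Phi$ is as in Theorem \ref{thm:A}(i).
\end{proposition}
\begin{proof}
Every $\xi\in W^*$ satisfies $\xi\circ\pi=\xi$ for a suitable $\pi$. By Lemma \ref{lem:flat}, $\Phi^s$ converges as $s\to0$ to a continuous equivariant Minkowski valuation $\Phi^0$, which agrees with $\Phi$ on hyperplanes. Since $\Phi^s(tK)=t\,\Phi^{st^n}K$, it is homogeneous of degree one. By Theorem \ref{thm:wan}, $\Phi^0K=a_1K+a_2(-K)+a_3K_o+a_4(-K_o)$ with $a_j\geq0$.

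Let $\mu(K,\xi)=h(\Phi K,\xi)-h(\Phi^0K,\xi)$. Then $\mu_1,\mu_2$ are simple, and $W^*$ is the space of affine functions $f$ on $\RR^k$. Consider pairs $(T,f)$ in which the $k$-simplex $T$ has a facet in $\{f=0\}$ and $f=\pm1$ at the opposite vertex. As $k\geq2$, two such pairs with the same sign and the same volume are equivalent under $SA(k)$. So for each sign, $\mu_i(T,f)$ is a continuous function of the volume. Splitting the facet shows that this function is additive, hence linear. Consequently there are functions $g_i$, positively homogeneous of degree one, such that
\begin{equation}\label{eq:g}
\mu_i(T,f)=\int_Tg_i(f(z))\,dz
\end{equation}
whenever $f$ is nonzero at only one vertex of $T$.

Suppose now that the nonzero values of $f$ at the vertices are distinct, and let $v,v'$ be two vertices with nonzero values. The line through them meets $\{f=0\}$ in a point. Then $T$ is the sum or difference of the two simplices obtained by replacing $v$ or $v'$ by this point. By induction and continuity, \eqref{eq:g} holds for all $T$ and $f$, and hence for all convex bodies in place of $T$. Lemma \ref{lem:unique} gives
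$$\mu(K,\xi)=(n+1)\int_Kg_2(\langle\xi,x\rangle)\,dx+(n+1)\int_{K_o\setminus K}g_1(\langle\xi,x\rangle)\,dx.$$
Thus $\mu(K,\cdot)=\lim_{t\to\infty}t^{-n-1}h(\Phi(tK),\cdot)$ is sublinear. Taking $K=Q$ and $K=Q_o$ shows that $g_1$ and $g_2$ are support functions of intervals.
\end{proof}

\section{Proof of Theorem \ref{thm:A} in the case $\ell=n-1$}\label{sec:top}

By Propositions \ref{prop:moment}--\ref{prop:V} and Lemma \ref{lem:hook}, it remains to treat $\lambda=(p+1,1,\dots,1,0)$. Now $W^*$ consists of $(k-1)$-forms. The map $\alpha\mapsto d\alpha$ identifies it with the closed $(n-1)$-forms on $\RR^n$ with coefficients of degree $p$, that is, with $\calX_p$. We normalize the $SL(k)$ invariant vector $w\in W$ so that $d\alpha=\langle\alpha,\tau_zw\rangle\,dz_1\wedge\dots\wedge dz_k$ on $\RR^k$.

The contraction of $d\alpha$ with the radial field is $(p+k)\alpha$. Integration along rays therefore gives, for $Q\in\calK^k$,
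\begin{equation}\label{eq:F}
h(\rmF^pQ,\alpha)=\int_Q|d\alpha|,\qquad h(\rmF^pQ_o,\alpha)=\frac12\int_Q|d\alpha|+\frac12\int_{\partial Q}|\alpha|.
\end{equation}
If $\dim Q=k-1$, both sides of $Q$ are counted in the last integral.

\begin{lemma}\label{lem:bd}
Let $c_i$ be as in \eqref{eq:low}. There are compact intervals $I_i$ such that
$$h(\Psi_iQ,\alpha)=\frac{c_i}2\int_{\partial Q}|\alpha|+\int_Qh(I_i,\langle\alpha,\tau_zw\rangle)\,dz.$$
\end{lemma}
\begin{proof}
We drop the index $i$ and put $\sigma(Q,\alpha)=h(\Psi Q,\alpha)-\frac c2\int_{\partial Q}|\alpha|$. This is a continuous simple valuation, and $\sigma(\phi Q,\alpha)=\sigma(Q,\phi^*\alpha)$ for $\phi\in SA(k)$. By Theorem \ref{thm:HW}, the restriction of $h(\Psi Q,\cdot)$ to constant forms is the support function of $c\,\Pi Q$. So $\sigma(Q,\cdot)$ vanishes on constant forms.

Let $\alpha^\delta$ be obtained from $\alpha$ by evaluating its coefficients at $\delta z$. In particular, $\alpha^0$ is a constant form. For $Q\subset C=[0,1]^k$ and $0<\delta\leq1$,
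$$\delta^{1-k}\sigma(\delta Q,\alpha)=h(\Psi^{\delta^k}Q,\alpha^\delta)-\frac c2\int_{\partial Q}|\alpha^\delta|.$$
By Lemma \ref{lem:flat}(ii), the right side is Lipschitz in $\alpha^\delta$, uniformly in $Q$ and $\delta$. It vanishes on constant forms. Hence, for a fixed norm on $W^*$ and some constant $M$,
\begin{equation}\label{eq:bound}
|\sigma(\delta Q,\alpha)|\leq M\delta^k\|\alpha-\alpha^0\|.
\end{equation}

Let $\Omega$ be the open set of those $\alpha$ for which $\alpha^0$ is nonzero on every coordinate hyperplane of $\RR^k$. For $\alpha$ in a compact convex subset of $\Omega$ and small $\delta$, the form $\alpha$ has a fixed sign on each facet of $\delta C$. There $\int_{\partial(\delta C)}|\alpha|$ is linear, and so $B_\delta(\alpha)=\delta^{-k}\sigma(\delta C,\alpha)$ is convex. By \eqref{eq:bound}, a sequence of the $B_\delta$ with $\delta\to0$ converges locally uniformly on $\Omega$ to a locally convex function $B$.

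If $\alpha\in\Omega$, then $\tau_z^*\alpha\in\Omega$ for almost all $z$. Dissect a polytope $Q$ by the grid of mesh $\delta$. By \eqref{eq:bound}, the cells meeting $\partial Q$ contribute $O(\delta)$, and dominated convergence gives
\begin{equation}\label{eq:dens}
\sigma(Q,\alpha)=\int_QB(\tau_z^*\alpha)\,dz,\qquad\alpha\in\Omega.
\end{equation}
In particular, $B(\alpha)=\lim_{\delta\to0}\sigma(\delta Q,\alpha)/\vol_k(\delta Q)$ for every full-dimensional polytope $Q$. Every $\alpha$ with $\alpha^0\neq0$ can be moved into $\Omega$ by $SL(k)$. So the same limit extends $B$ to an $SL(k)$ invariant, positively homogeneous, locally convex function on $\{\alpha^0\neq0\}$.

Fix $\alpha-\alpha^0$. As a function of $\alpha^0$, $B$ is bounded by \eqref{eq:bound} and is convex on each line missing the origin. Since $k\geq2$, it is constant. Thus $B$ depends only on $\alpha-\alpha^0$, and it extends to an $SL(k)$ invariant sublinear function on $W^*$. It is therefore the support function of a segment $Iw$. The lemma follows from \eqref{eq:dens} by continuity in $\alpha$ and $Q$.
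\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:moment} we may assume that $\Phi$ does not vanish on hyperplanes. Put $a_1=c_2-c_1$, $a_2=c_1\geq0$, and
$$\mu(K,\alpha)=h(\Phi K,\alpha)-a_1h(\rmF^pK,\alpha)-a_2h(\rmF^pK_o,\alpha).$$
By \eqref{eq:F} and Lemma \ref{lem:bd}, $\mu_1$ and $\mu_2$ have the form considered in Lemma \ref{lem:q}, with $q=1$. In particular they are simple, so $\mu$ vanishes on hyperplanes by Lemma \ref{lem:unique}. Hence $\mu=0$.

It remains to show that $a_1\geq0$. Let $K$ be an $n$-simplex such that the origin lies strictly beyond one facet $S$ and strictly beneath all others. Then $S$ is not a facet of $K_o$, and no other facet of $K$ or $K_o$ is parallel to $S$. Choose a vector $u$ parallel to $S$ and to none of these other facets. Choose a linear form $\eta\neq0$ with $\eta(u)=0$, and let $X_0=\eta^pu\in\calX_p$. On each of the other facets, $\langle X_0,\nu\rangle\neq0$ almost everywhere, so their contributions to $h(\Phi K,\cdot)$ are differentiable at $X_0$. The remaining term $\frac{a_1}2\int_S|\langle X,\nu\rangle|$ is $a_1$ times a nonzero seminorm which vanishes at $X_0$. Convexity forces $a_1\geq0$.
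\end{proof}

\section{Proof of Theorem \ref{thm:B}}

We pass to polar bodies and reduce the problem to cylinders. The polar reduction, to double pyramids, is due to Ludwig \cite{Lud02}, and its use together with shears goes back to Haberl and Parapatits \cite{HP14,HP16}. We need a version in which the axis is fixed. The following results are collected in \cite[Section 1]{HP17}.

\begin{theorem}[Haberl and Parapatits]\label{thm:HP}
Let $k\geq2$. Every measurable $SL(k)$ invariant valuation $\calP^k_{(0)}\to\RR$ is a linear combination of $1$, $\vol_k(D)$ and $\vol_k(D^*)$. Every measurable $SL(k)$ equivariant valuation $\calP^k_{(0)}\to\RR^k$ is a multiple of $m(D)$ if $k\geq3$. If $k=2$, it is a linear combination of $m(D)$ and the rotation of $m(D^*)$ by a right angle.
\end{theorem}

We begin with an analogue of Groemer's extension theorem, cf.\ \cite[Section 6.2]{Sch}.

\begin{lemma}\label{lem:ext}
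Let $\mu:\calP^n_{(0)}\to\RR$ be a valuation. If $\sum_jc_j\one_{P_j}=0$, then $\sum_jc_j\mu(P_j)=0$.
\end{lemma}
\begin{proof}
Consider sets $H=\{y\leq1\}$, where $y$ is a linear form. Define commuting operators by $(r_H\mu)(P)=\mu(P\cap H)$ and $d_H=1-r_H$. We claim that
\begin{equation}\label{eq:cover}
d_{H_1}\cdots d_{H_N}\mu(P)=0\qquad\text{if }P\subset H_1\cup\dots\cup H_N.
\end{equation}
For $N=1$ this is trivial, and for $N=2$ it is the valuation property. Let $N\geq3$ and $H_i=\{y_i\leq1\}$. The image of $P$ under $(y_1,\dots,y_N)$ misses $(1,\infty)^N$. By separation, some convex combination of the $y_i$ is at most $1$ on $P$. So there is $y\in[y_1,y_2]$ such that $H=\{y\leq1\}$ and $H_3,\dots,H_N$ cover $P$. Since $H\subset H_1\cup H_2$, the case $N=2$ gives $d_{H_1}d_{H_2}r_H\mu=0$. The left side of \eqref{eq:cover} therefore equals $d_{H_1}d_{H_2}(d_Hd_{H_3}\cdots d_{H_N}\mu)(P)$, which vanishes by induction.

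Now choose $P\in\calP^n_{(0)}$ and $H_1,\dots,H_N$ such that each $P_j$ has the form $P_A=P\cap\bigcap_{i\in A}H_i$ with $A\subset\{1,\dots,N\}$. For $B\subset\{1,\dots,N\}$ put
$$C_B=P_{B^c}\setminus\bigcup_{i\in B}H_i,\qquad m_B=\Big(\prod_{i\in B}d_{H_i}\Big)\mu(P_{B^c}).$$
The sets $C_B$ are disjoint, and
$$\one_{P_A}=\sum_{B\cap A=\emptyset}\one_{C_B},\qquad\mu(P_A)=\sum_{B\cap A=\emptyset}m_B.$$
By \eqref{eq:cover}, $m_B=0$ whenever $C_B$ is empty. The lemma follows.
\end{proof}

Write points of $\RR^n$ as $(z,s)$ with $z\in\RR^k$, $k=n-1$. Let $D\in\calP^k_{(0)}$, and let $f,g$ be affine functions with $g<f$ on $D$ and $g(0)<0<f(0)$. We call
$$Z(D,f,g)=\{(z,s):z\in D,\ g(z)\leq s\leq f(z)\}\in\calP^n_{(0)}$$
a \emph{cylinder}. A vector is \emph{generic} for $L\in\calP^n_{(0)}$ if it is not parallel to a facet of $L$ and does not lie in the linear hull of an $(n-2)$-face.

\begin{lemma}\label{lem:cyl}
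If a valuation $\mu:\calP^n_{(0)}\to\RR$ vanishes on cylinders, then $\mu(L)=0$ whenever $e_n$ is generic for $L$.
\end{lemma}
\begin{proof}
Let $\pi(z,s)=z$. Each facet $S$ of $L$ is the graph of an affine function $f_S$ over $\pi S$. We have $f_S(0)>0$ for upper facets and $f_S(0)<0$ for lower facets. No facet hyperplane of $\pi S$ contains the origin. Hence the half-open polytopes
$$A_S=\{z:(1-\epsilon)z\in\pi S\text{ for all small }\epsilon>0\}$$
partition $\pi L$ as $S$ runs through the upper facets, and also as $S$ runs through the lower facets. Moreover, $A_S=\pi L\cap\bigcap_iH_i\setminus\bigcup_jH_j'$ with closed half-spaces $H_i,H_j'$ containing the origin in their interiors. Expanding the product of indicator functions, we see that $\one_{A_S}$ is a signed sum of functions $\one_D$ with $D\in\calP^k_{(0)}$, $D\subset\pi L$. For large $M$,
$$\one_L=\sum_{S\text{ upper}}\one_{\{z\in A_S,\ -M\leq s\leq f_S(z)\}}+\sum_{S\text{ lower}}\one_{\{z\in A_S,\ f_S(z)\leq s\leq M\}}-\one_{\pi L\times[-M,M]}.$$
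Thus $\one_L$ is a signed sum of indicator functions of cylinders, and Lemma \ref{lem:ext} applies.
\end{proof}

One further valuation appears in the proof. For $L\in\calP^n_{(0)}$ and $u\in\RR^n$ put
$$\mathcal E(L,u)=\sum_S\vol_{n-1}(S)\,\langle u,\nu_S\rangle\log\frac{h(L,\nu_S)}{|\langle u,\nu_S\rangle|}.$$
The sum is over the facets $S$, with outer unit normals $\nu_S$, and terms with $\langle u,\nu_S\rangle=0$ are zero. This is one of the general projection functions of \cite{Li20}. As an integral against a support measure, it is a continuous valuation in $L$. It is continuous in $u$, and it is homogeneous of degree one in $u$ because $\sum_S\vol_{n-1}(S)\nu_S=0$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The listed operators are continuous equivariant Minkowski valuations, and polytopes are dense in $\calK^n_{(0)}$. So it suffices to show that a measurable equivariant Minkowski valuation $\Phi$ on $\calP^n_{(0)}$ has the stated form.

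The function $\mu(L,u)=h(\Phi L^*,u)$ is a measurable valuation in $L$. It is continuous and positively homogeneous in $u$, and $\mu(\phi L,\phi u)=\mu(L,u)$ for $\phi\in SL(n)$. The six functions
\begin{equation}\label{eq:six}
h(L^*,u),\quad h(-L^*,u),\quad h(\Pi L,u),\quad\mathcal E(L,u),\quad\langle m(L^*),u\rangle,\quad h(\rmM L^*,u)
\end{equation}
have the same properties. We show that $\mu$ is a linear combination of them.

Put $\mu(L)=\mu(L,e_n)$. This valuation is invariant under the maps $(z,s)\mapsto(\phi z,s+l(z))$ with $\phi\in SL(k)$ and $l$ linear. Moreover,
\begin{equation}\label{eq:scale}
\mu(\diag(r,\dots,r,t)L)=t^{-1}\mu(L)\qquad\text{if }r,t>0,\ r^kt=1.
\end{equation}
By Theorem \ref{thm:HP},
$$\mu(D\times[-a,b])=c_0(a,b)+c_1(a,b)\vol_k(D)+c_2(a,b)\vol_k(D^*)$$
with measurable functions $c_j$. By the valuation property, each $c_j$ is the sum of a function of $a$ and a function of $b$. By \eqref{eq:scale}, $c_0,c_1,c_2$ are homogeneous of degrees $-1,0,-2$. Hence $c_0$ is a combination of $a^{-1}$ and $b^{-1}$, $c_1$ is a combination of $1$ and $\log(b/a)$, and $c_2$ is a combination of $a^{-2}$ and $b^{-2}$. At $L=D\times[-a,b]$ and $u=e_n$, the functions \eqref{eq:six} take the values
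$$\frac1b,\qquad\frac1a,\qquad\vol_k(D),\qquad\vol_k(D)\log\frac ba,\qquad\frac{\vol_k(D^*)}{n(n+1)}\Big(\frac1{b^2}\mp\frac1{a^2}\Big).$$
After subtracting a linear combination of them from $\mu(L,u)$, we may assume that $\mu(D\times[-a,b])=0$ for all $D,a,b$.

Fix $D$. For affine functions $f,f'$ which are positive at the origin, put
$$A(f,f')=\mu(Z(D,f,g))-\mu(Z(D,f',g)).$$
By Lemma \ref{lem:ext}, this is independent of the admissible function $g$. It vanishes if $f$ and $f'$ are constant, and $A(f+l,f'+l)=A(f,f')$ for linear $l$. Therefore $l\mapsto A(1+l,1)$ is additive. Being measurable, it has the form $l\mapsto l(v(D))$ with $v(D)\in\RR^k$. Shearing so that $g$ becomes constant, we obtain
$$\mu(Z(D,f,g))=(df-dg)(v(D)),$$
where $df$ and $dg$ are the linear parts of $f$ and $g$.

It follows that $v$ is a measurable $SL(k)$ equivariant valuation on $\calP^k_{(0)}$. The map in \eqref{eq:scale} multiplies linear parts by $t/r$, so
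$$v(rD)=rt^{-2}v(D)=r^{2k+1}v(D).$$
But $m(D)$ and $m(D^*)$ are homogeneous of degrees $k+1$ and $-(k+1)$. By Theorem \ref{thm:HP}, $v=0$, so $\mu$ vanishes on cylinders. Lemma \ref{lem:cyl} and the invariance under $SL(n)$ give $\mu(L,u)=0$ for generic $u$, and by continuity for all $u$.

We have shown that there are real constants such that, for all $K\in\calP^n_{(0)}$,
\begin{align*}
h(\Phi K,u)={}&a_1h(K,u)+a_2h(-K,u)+a_3h(\Pi K^*,u)\\
&+b\langle m(K),u\rangle+c\,h(\rmM K,u)+\kappa\,\mathcal E(K^*,u).
\end{align*}
Let $K$ be a simplex with centroid at the origin. Near a vector $u$ orthogonal to exactly one facet normal of $K^*$, the function $\mathcal E(K^*,\cdot)$ has a singularity of type $t\log|t|$. All other terms are Lipschitz, so $\kappa=0$. The remaining terms are homogeneous in $K$ of degrees $1$, $1-n$ and $n+1$. Replacing $K$ by $tK$ and letting $t\to0$ and $t\to\infty$, we see that $a_3\geq0$ and $c\geq0$.

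Finally, choose $u$ in the relative interior of the normal cone of an edge of $K$. We may arrange that $u$ is not orthogonal to any vertex of $K$ and that $\langle u,\cdot\rangle$ has its minimum over $K$ at a single vertex. Then $h(K,\cdot)$ is not differentiable at $u$, while $h(-K,\cdot)$, $h(\Pi K^*,\cdot)$ and $h(\rmM K,\cdot)$ are. Convexity gives $a_1\geq0$, and the same argument at $-u$ gives $a_2\geq0$. The theorem holds with $I=[b-c,b+c]$.
\end{proof}

\section{Proof of Theorem \ref{thm:C} and the planar case}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For $K\in\calK^n_{(0)}$, regard the conormal cycle $N(K)$ as an $(n-1)$-cycle in the manifold of pairs $(x,y)\in\RR^n\times(\RR^n)^*$ with $\langle x,y\rangle=1$. Integration of a smooth form over $N(K)$ is a continuous valuation on $\calK^n_{(0)}$. Each $\phi\in SL(n)$ maps $N(K)$ to $N(\phi K)$ by $(x,y)\mapsto(\phi x,\phi^{-t}y)$. For both facts see \cite[Section 2]{HW}.

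Let $\xi\in\Lambda^j(\RR^n)^*$. Its contraction $\iota_x\xi$ with the radial field is a $(j-1)$-form in $x$. The volume form identifies $\xi$ with an element $*\xi$ of $\Lambda^{n-j}\RR^n$, which is a constant $(n-j)$-form in $y$. The integral
$$T(K)(\xi)=\int_{N(K)}\iota_x\xi\wedge*\xi$$
is quadratic in $\xi$. So $T$ is a continuous $SL(n)$ equivariant valuation with values in $\Sym^2(\Lambda^j\RR^n)$.

Let $K$ be the unit ball, so that $y=x$ on $N(K)$, and let $\xi=dx_1\wedge\dots\wedge dx_j$. Then $*\xi=\pm dy_{j+1}\wedge\dots\wedge dy_n$, and Stokes' theorem gives $T(K)(\xi)=\pm j\vol_n(K)\neq0$. The functional $\xi^2$ generates the dual of the summand $W$ of $\Sym^2(\Lambda^j\RR^n)$ with highest weight $2(\varepsilon_1+\dots+\varepsilon_j)$. Hence the $W$-component of $T$ is nonzero. Regarding its values as one-point sets, we obtain the required Minkowski valuation.
\end{proof}

We close by showing that Theorems \ref{thm:A} and \ref{thm:B} fail for $n=2$. Let $\rho$ be the rotation by a right angle. For $c>0$ and $K\in\calK^2$ define
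$$h(\Phi_cK,u)=\int_{\partial K}\big|\langle x,\nu_K(x)\rangle\langle x,u\rangle+c\,\langle\rho\nu_K(x),u\rangle\big|\,d\mathcal H^1(x).$$
This is an integral against a support measure, so $\Phi_c$ is a continuous Minkowski valuation. Along $\partial K$ we have $\rho\nu_K\,d\mathcal H^1=dx$ and $\langle x,\nu_K\rangle\,d\mathcal H^1=\det(x,dx)$, so $\Phi_c$ is $SL(2)$ equivariant. It maps the centered disc of radius $r$ to the centered disc of radius $4r\sqrt{r^4+c^2}$. These functions of $r$ are linearly independent for distinct $c$. Hence, already for $W=\RR^2$, the valuations in question span an infinite-dimensional space, both on $\calK^2$ and on $\calK^2_{(0)}$.

\end{document}
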